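\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{booktabs}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{geometry}

\newcommand{\bigoh}{{\mathcal O}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\shift}{{\mathsf T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{remark}{Remark}

\title{Relaxation Runge--Kutta Methods: Sharp Convergence Rates\\ under a CFL Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relaxation makes a Runge--Kutta method conserve or dissipate an energy. It is
known to keep the order $p$ of the method when the ODE is fixed and the step
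size tends to zero. We study explicit relaxation methods under a CFL condition,
where the ODE becomes stiffer as the step shrinks. If the unmodified method is
stable and uniformly consistent, the order is $p$ uniformly in the stiffness.
This holds for nonlinear problems and general functionals, and it gives
convergence of fully discrete entropy-conservative schemes to smooth solutions
of hyperbolic systems. Without linear stability we prove a uniform bound of
order $1/2$, and we show that it is attained by $C^\infty$ solutions of the
advection equation. For skew-Hermitian problems we find the exact CFL numbers
that separate order $p$, order $1/2$, and breakdown.
\end{abstract}

\section{Motivation and background}

Many initial value problems
\begin{align}\label{IVP}
  u'(t)=f(t,u(t)),\qquad u(0)=u_0,
\end{align}
have an energy $\|u\|^2$, given by an inner product, that is constant
($\langle u,f\rangle=0$) or non-increasing ($\langle u,f\rangle\le0$).
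Explicit Runge--Kutta (RK) methods generally respect neither property.
Relaxation restores them by multiplying each update by a scalar $\gamma_n$.

The idea goes back to Sanz-Serna \cite{sanzserna} and Dekker \& Verwer
\cite{dekker}, and was developed in \cite{delbuono,calvo}. Ketcheson
\cite{ketcheson} proved that a relaxation Runge--Kutta (RRK) method keeps the
order $p$ of the underlying method, provided that the time increment is also
multiplied by $\gamma_n$. This was extended to convex functionals by Ranocha et
al.\ \cite{rsdpk}, and to general functionals and base methods by Ranocha,
L\'oczi \& Ketcheson \cite{rlk}. There are also results on superconvergence
\cite{hamiltonian}, on several invariants \cite{biswas}, and on
implicit-explicit methods \cite{lilizhang,cheng}.

The accuracy theorems of \cite{ketcheson,rsdpk,rlk} concern a fixed ODE. Their
constants, and the meaning of ``sufficiently small $\Dt$'', depend on $f$. In
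the main application, however, $f$ is a semi-discretization of a hyperbolic PDE.
Its Lipschitz constant is $L\sim1/\Dx$, and $\Dt L$ stays fixed under
refinement. The parameter $\gamma_n$ then responds to the high-frequency part of
the error, and any value $\gamma_n>1$ shrinks the stability region
\cite{ketcheson}. We know of no earlier error bound for explicit RRK methods in
this regime. Since the relaxed solution cannot blow up, one might hope that the
order is always $p$. This turns out to be false.

Our contributions are as follows. First, we prove that relaxation keeps the
order $p$, uniformly in $L$, when the unmodified method is stable and uniformly
consistent (Theorem~\ref{thm:stable}). For linear dissipative problems,
stability is also necessary for any uniform order above one
(Corollary~\ref{cor:linear}). Second, we prove a uniform bound of order $1/2$
that needs neither linear stability nor smoothness (Theorem~\ref{thm:half}).
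Third, for skew-Hermitian problems we find the sharp rate on each side of the
stability limit, including the leading constant when the rate is $1/2$
(Theorem~\ref{thm:skew}). Finally, we verify the hypotheses of
Theorem~\ref{thm:stable} for nonlinear systems of conservation laws
(Theorem~\ref{thm:pde}).

\subsection{The relaxation step}
Throughout, $(A,b)$ is an explicit RK method of order $p\ge2$, with abscissae
$c_i=\sum_ja_{ij}$ and stability polynomial $R$. We write
$R_\gamma=1+\gamma(R-1)$. Starting from $t_0=0$, the RRK method is
\begin{subequations}\label{RRK}
\begin{align}
 y_i&=u^n+\Dt\sum_ja_{ij}f_j, & f_j&=f(t_n+c_j\Dt,y_j), & \bar f&=\sum_jb_jf_j,\\
 u^{n+1}&=u^n+\gamma_n\Dt\bar f, & t_{n+1}&=t_n+\gamma_n\Dt.
\end{align}
\end{subequations}
Given a functional $\eta$, the parameter $\gamma_n$ is a root of
\begin{align}\label{rdef}
 r(\gamma)=\frac{1}{\gamma\Dt^2}\Big(\eta(u^n+\gamma\Dt\bar f)-\eta(u^n)
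   -\gamma\Dt\sum_jb_j\,\eta'(y_j)f_j\Big).
\end{align}
For fixed smooth $f$ and $\eta$,
\begin{align}\label{classical}
 \Dt^2\,r(1)=\bigoh(\Dt^{p+1}),
\end{align}
because the RK method has order $p$ for \eqref{IVP} augmented by
$\phi'=\eta'(u)f$; see \cite{rsdpk}.

For $\eta=\frac12\|u\|^2$ the equation $r(\gamma)=0$ reads
\begin{align}\label{gammadef}
 \gamma\|\bar f\|^2=2\sum_{i,j}b_ia_{ij}\langle f_i,f_j\rangle,
\end{align}
and we take $\gamma_n=1$ if it holds for every $\gamma$. Expanding the square
and using \eqref{gammadef} gives, for every fixed vector $w$,
\begin{align}\label{energy}
 \|u^{n+1}-w\|^2-\|u^n-w\|^2=2\gamma_n\Dt\sum_jb_j\langle y_j-w,f_j\rangle .
\end{align}
The case $w=0$ is the conservation and monotonicity result of \cite{ketcheson}.
Complex spaces are treated as real ones, so $\langle\cdot,\cdot\rangle$ is the
real part of the Hermitian product.

\section{Relaxation of a stable method}

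\subsection{Uniform accuracy}
Let $X$ be a Banach space with norm $\|\cdot\|_1$ and a second norm
$\|\cdot\|_0\le K\|\cdot\|_1$. The two may coincide; for PDEs it helps to let
$\|\cdot\|_1$ control one more derivative. Operator norms refer to
$\|\cdot\|_1$.

Fix $T,\rho>0$. Let $u\in C^2([0,T+2\rho];X)$ be a reference solution with
$\|u'\|_1,\|u''\|_1\le K$. It need not solve \eqref{IVP} exactly. For instance,
it may solve a PDE that \eqref{IVP} approximates with spatial error
$\varepsilon$. Put $J(t)=f_u(t,u(t))$ and
\[
 \Omega=\{(\tau,v): |\tau-t|\le\rho\text{ and }\|v-u(t)\|_1\le\rho
 \text{ for some }t\in[0,T+\rho]\}.
\]
We assume the following, where $L\ge1$ and $1\le\ell\le KL$.
\begin{description}
\item[(H1) CFL condition.] We have $\Dt L\le K$. On $\Omega$, the derivative
 $f_u$ is Lipschitz continuous with constant $KL$, and $\|f_u\|\le L$ and
 $\|f_ux\|_0\le\ell\|x\|_1$.
\item[(H2) Consistency.] For $0\le t\le T+\rho$, let $Y_j,F_j,\bar F$ and
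 $r_0$ be the quantities $y_j,f_j,\bar f$ and $r$ for the step that starts from
 $u(t)$ at time $t$. Then
 \begin{gather*}
  \|F_j-u'(t)\|_1\le K(\Dt+\varepsilon),\qquad |\Dt^2r_0(1)|\le K\Dt^{p+1},\\
  \|u(t)+\Dt\bar F-u(t+\Dt)\|_1\le K\Dt(\Dt^p+\varepsilon).
 \end{gather*}
\item[(H3) Linear stability.] For $0\le k\le n\le T/\Dt$,
 \[
  \big\|R\big(\Dt J(n\Dt)\big)\cdots R\big(\Dt J(k\Dt)\big)\big\|\le K .
 \]
\item[(H4) Non-degeneracy.] On $\Omega$, $\eta$ is $C^3$, and the multilinear
 forms $\eta''$ and $\eta'''$ are bounded by $K$ with respect to $\|\cdot\|_0$.
 Moreover, $\eta''(u)(u',u')\ge1/K$ on $[0,T+\rho]$.
\end{description}
Hypotheses (H1)--(H3) involve only the unmodified method, and (H4) is the
condition used in \cite{rsdpk,rlk}. In this subsection, constants depend only on
the method, $K$, $T$ and $\rho$. They do not depend on $L$, $\ell$ or $X$.

\begin{theorem}\label{thm:stable}
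Assume (H1)--(H4). There are constants $c,C>0$ such that, if
\[
 \mathcal E:=\|u^0-u(0)\|_1+\Dt^p+\varepsilon\le\frac{c}{\ell L},
\]
then for all $n\le T/\Dt$ the function \eqref{rdef} has exactly one root
$\gamma_n\in[\frac12,\frac32]$, and
\[
 \|u^n-u(t_n)\|_1\le C\mathcal E,\qquad
 |\gamma_n-1|\le C(\Dt^{p-1}+\ell\mathcal E).
\]
\end{theorem}

The proof uses the following one-step estimate.

\begin{lemma}\label{lem:step}
There are constants $c_0,C>0$ with the following property. Let
$\Dt+\varepsilon\le c_0$ and $t=t_n\in[0,T+\rho]$, and suppose that
$e=u^n-u(t)$ satisfies $\ell L\|e\|_1\le c_0$. Then $r$ has exactly one root
$\gamma_n\in[\frac12,\frac32]$, and
\begin{gather}
 |\gamma_n-1|\le C(\Dt^{p-1}+\ell\|e\|_1),\label{gammabound}\\
 \big\|\Dt(\bar f-\bar F)-\big(R(\Dt J(t))-I\big)e\big\|_1\le C\Dt\|e\|_1 .
 \label{linearized}
\end{gather}
\end{lemma}

\begin{proof}
By (H2), $\|F_j\|_1\le C$ and $\|Y_j-u(t)\|_1\le C\Dt$. Since $\Dt L\le K$,
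induction over the stages shows that $\|y_j-Y_j\|_1\le C\|e\|_1$ and that all
stages lie in $\Omega$. Write $f_j-F_j=J_j(y_j-Y_j)$, where $J_j$ is the mean of
$f_u(t+c_j\Dt,\cdot)$ over the segment from $Y_j$ to $y_j$. By (H1),
\[
 \|J_j-J(t)\|\le CL(\Dt+\|e\|_1)\le C,\qquad
 \|f_j-F_j\|_0\le C\ell\|e\|_1,\qquad \|f_j\|_1\le C .
\]
The differences $y_i-Y_i$ satisfy $y_i-Y_i=e+\Dt\sum_ja_{ij}J_j(y_j-Y_j)$.
Replacing each $J_j$ by $J(t)$ changes them, and also $\Dt(\bar f-\bar F)$, by
$\bigoh(\Dt\|e\|_1)$. After this replacement we have the RK method for a linear
problem, which proves \eqref{linearized}.

Taylor's formula gives
\begin{align*}
 r(1)&=\int_0^1\Big[(1-\tau)\,\eta''(u^n+\tau\Dt\bar f)(\bar f,\bar f)
   -\sum_{i,j}b_ia_{ij}\,\eta''\big(u^n+\tau(y_i-u^n)\big)(f_j,f_i)\Big]d\tau,\\
 r'(\gamma)&=\int_0^1\tau\,\eta''(u^n+\tau\gamma\Dt\bar f)(\bar f,\bar f)\,d\tau .
\end{align*}
By (H4), the first expression is a Lipschitz function of $u^n$ and the $f_j$ in
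the norm $\|\cdot\|_0$. Hence
\[
 |r(1)|\le|r_0(1)|+C\ell\|e\|_1\le C(\Dt^{p-1}+\ell\|e\|_1).
\]
Also $\|\bar f-u'(t)\|_0\le C(\Dt+\varepsilon+\ell\|e\|_1)\le Cc_0$. So for
small $c_0$ we have $r'\ge1/(4K)$ on $[\frac12,\frac32]$. Existence, uniqueness
and \eqref{gammabound} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $e^k=u^k-u(t_k)$ and $(n+1)\Dt\le T$. Suppose inductively that
$\ell L\|e^k\|_1\le c_0$ for $k\le n$. By \eqref{gammabound},
\[
 |\gamma_k-1|+|t_k-k\Dt|\le C(\Dt+c_0/L)\le C/L .
\]
If $c_0$ and $c$ are small, this keeps $t_k$ in $[0,T+\rho]$. It also gives
$\|J(t_k)-J(k\Dt)\|\le C$, by (H1). With $t=t_k$ and $\gamma=\gamma_k$,
\begin{align*}
 e^{k+1}={}&e^k+\gamma\Dt(\bar f-\bar F)+\gamma\big[u(t)+\Dt\bar F-u(t+\Dt)\big]\\
 &+\big[(1-\gamma)u(t)+\gamma u(t+\Dt)-u(t+\gamma\Dt)\big].
\end{align*}
The first bracket is bounded in (H2). The second is the error of linear
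interpolation, as in \cite{rlk}. Since $\ell\Dt\le K^2$, its norm is at most
\[
 \tfrac12K\gamma|\gamma-1|\Dt^2\le C(\Dt^{p+1}+\Dt\|e^k\|_1).
\]
Furthermore, $\|(\gamma-1)\Dt(\bar f-\bar F)\|_1\le(C/L)\,\Dt L\|e^k\|_1$.
Together with \eqref{linearized}, these bounds give
\[
 e^{k+1}=R\big(\Dt J(k\Dt)\big)e^k+\zeta^k,\qquad
 \|\zeta^k\|_1\le C\Dt(\|e^k\|_1+\Dt^p+\varepsilon).
\]
Now (H3) and the discrete Gronwall lemma yield $\|e^{n+1}\|_1\le C_1\mathcal E$,
with $C_1$ independent of $n$. Choosing $c\le c_0/C_1$ closes the induction.
\end{proof}

\begin{remark}
For a fixed smooth ODE, (H1)--(H3) hold with constant $L$ and $\varepsilon=0$.
Thus Theorem~\ref{thm:stable} contains the known order result for explicit
methods. Deducing nonlinear convergence from linearized stability is Strang's
idea \cite{strang}. What is added here is the control of $\gamma_n$ and of the
drift in $t_n$.
\end{remark}

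\begin{remark}
Hypothesis (H4) cannot be dropped. For $u'=itu$ with $u_0=1$, Heun's method has
$f_1=0$ and $f_2\neq0$ at $t=0$. Then \eqref{gammadef} gives $\gamma_0=0$ for
every $\Dt$.
\end{remark}

\subsection{Necessity of linear stability}
In the rest of this section and in Section~\ref{sec:unstable},
$\eta=\frac12\|u\|^2$.

\begin{corollary}\label{cor:linear}
Let $W$ be a compact convex subset of the closed left half-plane, with $0\in W$.
Consider all problems $u'=Du$, of any dimension, such that the numerical range
of $\Dt D$ lies in $W$, $\|D^ju_0\|\le K$ for $0\le j\le p+2$, and
$\|Du(t)\|\ge1/K$ on $[0,T+1]$.
\begin{enumerate}
\item If $|R|\le1$ on $W$, then $\|u^n-u(t_n)\|\le C\Dt^p$ for small $\Dt$ and
 $n\le T/\Dt$, uniformly over this class.
\item Otherwise, if $K$ is large enough, there is $c>0$ such that for every
 small $\Dt$ some problem in the class has an error exceeding $c\Dt$ within
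 $\bigoh(\log(1/\Dt))$ steps.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part take $\|x\|_0=\|x\|$ and $\|x\|_1=\|x\|+\|Dx\|$. The norm of
a matrix is at most twice its numerical radius, so (H1) holds with $L=C/\Dt$ and
$\ell=1$. Hypothesis (H4) holds by assumption. The bounds on $F_j$ and $\bar F$
in (H2), with $\varepsilon=0$, follow from Taylor expansion and the boundedness
of $\Dt D$. The quantity $\Dt^2r_0(1)$ is a fixed linear combination of terms
$\Dt^{j+k}\langle D^ju,D^ku\rangle$. By \eqref{classical} the terms with
$j+k\le p$ cancel, and the others are $\bigoh(\Dt^{p+1})$.

For (H3) we use, as in \cite{tadmor2023}, the theorem of Crouzeix \& Palencia
\cite{crouzeix}. It states that $\|P(Z)\|\le(1+\sqrt2)\max|P|$ for every
polynomial $P$ and matrix $Z$, where the maximum is over the numerical range of
$Z$. We apply it to $P=R^n$, noting that $R(\Dt D)$ commutes with $D$. Since
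$p\ge2$, the smallness condition of Theorem~\ref{thm:stable} holds for small
$\Dt$.

For the second part choose $z\in W$ with $|R(z)|>1$. Take $D=z\diag(1,1/\Dt)$
and $u_0=(1,\Dt^{p+2})$. Suppose that $t_k$ is small and the error at step $k$
is at most $c\Dt$. Then $|u_1^k|\ge\frac12$ and $|u_2^k|\le2c\Dt$. The stage
derivatives have first component $zu_1^k(1+\bigoh(\Dt))$ and second component
$\bigoh(c)$. Hence \eqref{gammadef} gives $\gamma_k=1+\bigoh(\Dt+c^2)$. For
small $c$ and $\Dt$, the component $u_2^k$ is therefore amplified by
$|R_{\gamma_k}(z)|\ge\frac12(1+|R(z)|)>1$. This is compatible with
$|u_2^k|\le2c\Dt$ for only $\bigoh(\log(1/\Dt))$ steps.
\end{proof}

\section{Relaxation without linear stability}\label{sec:unstable}

\subsection{A uniform bound of order one half}
An unstable RK method diverges under a CFL condition, but its relaxation can
still converge. The next theorem needs no smoothness and no analogue of (H4).

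\begin{theorem}\label{thm:half}
Let $f$ be an autonomous vector field on a Hilbert space, with
\[
 \|f(v)-f(w)\|\le L\|v-w\|,\qquad \langle f(v)-f(w),v-w\rangle\le\nu\|v-w\|^2,
\]
where $\nu\ge0$, and let $\Dt L\le\kappa$. Assume that $b_j\ge0$ for all $j$,
and that $\sum_ib_ia_{ij}=0$ whenever $b_j=0$. If
$\gamma_0,\dots,\gamma_{n-1}\in[0,\Gamma]$ solve \eqref{gammadef} and
$T\ge\max(t_n,\Dt)$, then
\[
 \|u^n-u(t_n)\|\le Ce^{C\nu T}\sqrt{T\Dt}\;\|f(u_0)\|,
\]
where $C$ depends only on the method, $\kappa$ and $\Gamma$. If $\kappa$ is
below a threshold that depends only on the method, then
$\gamma_k\in[\frac12,\frac32]$ for all $k$.
\end{theorem}

\begin{proof}
For small $\kappa$ we have $\|f_j-f_1\|\le C\kappa\|f_1\|$. Since
$2\sum_{i,j}b_ia_{ij}=1$, this gives the last assertion.

We compare $u^k$ with a time average of $u$. By the assumption on the weights,
there is $M\ge1$ such that
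\begin{align}\label{Mdef}
 \Big|\sum_ib_ia_{ij}-\gamma b_j\Big|\le Mb_j
 \qquad\text{for all $j$ and all }\gamma\in[0,\Gamma].
\end{align}
Put $\delta=M\sqrt{T\Dt}$, so that $M\Dt\le\delta\le MT$. The one-sided
Lipschitz condition gives $\|u'\|\le\sigma:=e^{\nu(T+3\delta)}\|f(u_0)\|$ on
$[0,T+3\delta]$. For $-\delta\le t\le T+\delta$ define
\[
 w(t)=\frac1\delta\int_\delta^{2\delta}u(t+\xi)\,d\xi,\qquad
 V(t)=\frac1\delta\int_\delta^{2\delta}\|u(t+\xi)-w(t)\|^2\,d\xi .
\]
Then $\delta V'=\|u(t+2\delta)-w\|^2-\|u(t+\delta)-w\|^2$, and
\[
 \|w'\|\le\sigma,\qquad\|w''\|\le2\sigma/\delta,\qquad
 V\le\delta^2\sigma^2,\qquad|V''|\le8\sigma^2 .
\]
Also $\|w(t)-u(t)\|\le2\delta\sigma$ for $t\ge0$. Average the one-sided
Lipschitz condition for the pair $y$, $u(t+\xi)$ over $\xi$. Since $\frac12V'$
is the mean of $\langle u'(t+\xi)-w',u(t+\xi)-w\rangle$, we obtain for every $y$
\begin{align}\label{averaged}
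 \langle f(y)-w'(t),y-w(t)\rangle+\tfrac12V'(t)\le\nu\big(\|y-w(t)\|^2+V(t)\big).
\end{align}

Fix a step $k<n$. Set $\alpha^2=\|u^k-w(t_k)\|^2+\delta^2\sigma^2$ and
$\beta=\nu+1/T$. Because $\Dt/\delta^2\le1/T$,
\begin{align}\label{small}
 \Dt\,\sigma^2\le\Dt\,\alpha\sigma/\delta\le\beta\alpha^2 .
\end{align}
From $\|f_j\|\le\sigma+L\|y_j-u(t_k)\|$ and induction over the stages,
\[
 \Dt\|f_j\|+\|y_j-w(t)\|+\|u^{k+1}-w(t)\|\le C\alpha
 \qquad\text{for }|t-t_k|\le M\Dt .
\]
On this time interval consider
\[
 P_j(t)=-\langle f_j-w'(t),y_j-w(t)\rangle-\tfrac12V'(t).
\]
By \eqref{averaged}, $P_j(t)\ge-C\beta\alpha^2$. Moreover,
$P_j'=\langle w'',y_j-w\rangle+\langle f_j-w',w'\rangle-\frac12V''$, so
\eqref{small} gives
\[
 \Dt P_j'(t)=\Dt\langle f_j,w'(t_k)\rangle+\bigoh(\beta\alpha^2).
\]
Using the lower bound for $P_j$ at both points $t_k\pm M\Dt$, we find
\begin{align}\label{weak}
 M\Dt\,|\langle f_j,w'(t_k)\rangle|\le P_j(t_k)+C\beta\alpha^2 .
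\end{align}

Let $\Psi_k=\|u^k-w(t_k)\|^2+V(t_k)$. Apply \eqref{energy} with the fixed vector
$w(t_k)$, and expand $w(t_{k+1})$ and $V(t_{k+1})$ about $t_k$. The terms
containing $V'$ cancel, and the remainders are controlled by \eqref{small}. The
result is
\[
 \Psi_{k+1}-\Psi_k=2\gamma_k\Dt\Big[-\sum_jb_jP_j(t_k)
  +\Big\langle\sum_ib_iy_i-u^{k+1},w'(t_k)\Big\rangle+\bigoh(\beta\alpha^2)\Big].
\]
Here $\sum_ib_iy_i-u^{k+1}=\Dt\sum_j(\sum_ib_ia_{ij}-\gamma_kb_j)f_j$. By
\eqref{Mdef} and \eqref{weak}, the inner product is at most
$\sum_jb_jP_j(t_k)+C\beta\alpha^2$. Therefore
\[
 \Psi_{k+1}-\Psi_k\le C\beta\,(t_{k+1}-t_k)(\Psi_k+\delta^2\sigma^2).
\]
Since $\Psi_0\le5\delta^2\sigma^2$, Gronwall's lemma gives
$\Psi_n\le Ce^{C\nu T}\delta^2\sigma^2$. Finally,
$\|u^n-u(t_n)\|\le\sqrt{\Psi_n}+2\delta\sigma$.
\end{proof}

\begin{remark}
The bound has the same form as that of Crandall \& Liggett \cite{crandall} for
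the backward Euler method. Averaging in time is a version of the doubling
argument used by Kuznetsov \cite{kuznetsov}. Inequality \eqref{weak} is what
allows explicit stages: it controls $\langle f_j,w'\rangle$ even when $\|f_j\|$
is large.
\end{remark}

\subsection{Sharp rates for skew-Hermitian problems}
Let $u'=Du$ with $D$ skew-Hermitian, $Du_0\ne0$ and $\Dt\|D\|\le\kappa$. We make
no assumption on the weights, but we suppose that $R(iy)\ne1$ for
$0<|y|\le\kappa$. Define
\[
 \omega(y)=|R(iy)-1|^2,\qquad
 g(y)=\frac{2\re(1-R(iy))}{\omega(y)}=1+\frac{1-|R(iy)|^2}{\omega(y)},\qquad g(0)=1 .
\]
On $[-\kappa,\kappa]$ we have $\omega\asymp y^2$ and $|g-1|\le Cy^2$. The mode
$iy$ is stable for the unmodified method exactly when $g(y)\ge1$.

Among the eigenvalues $iy$ of $\Dt D$, let $iy_*$ be one that minimizes $g$, and
put $g_*=g(y_*)$. Let $e^{-\Lambda}$ be the fraction of the initial energy that
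lies in its eigenspace.

\begin{theorem}\label{thm:skew}
In this setting $g_*\le\gamma_n\le C$ for all $n$, and the following hold, with
$C$ depending only on $R$ and $\kappa$.
\begin{enumerate}
\item (Order $p$.) If $|R(iy)|<1$ for $0<|y|\le\kappa$, then for all $n$ and
 $u_0$,
 \[
  \|u^n-u(t_n)\|\le C\,t_n\Dt^p\,\|D^{p+1}u_0\| .
 \]
\item (Order $1/2$.) If $0\le g_*<1$, then
 $\|u^n-u(t_n)\|^2\le C\,t_n\Dt\,\|u_0\|\|D^2u_0\|$. If also $\Dt\le1$,
 $t_n\le T$ and $\|u_0\|,\|D^3u_0\|\le K$, then
 \[
  \|u^n-u(t_n)\|^2=(1-g_*)\,t_n\Dt\,\|Du_0\|^2
  +\bigoh\Big(\Dt^{3/2}+\frac{\Lambda\Dt^2}{1-g_*}\Big),
 \]
 where the implied constant depends only on $R$, $\kappa$, $K$ and $T$.
\item (Breakdown.) If $g_*<0$, then $t_n\le C\Lambda\Dt/|g_*|$ for as long as no
 $\gamma_k$ has been negative.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi_n(y)$ be the energy of $u^n$ in the eigenspace of $\Dt D$ for the
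eigenvalue $iy$. Sums without an index run over the spectrum. Since
$\langle y_j,f_j\rangle=0$, the right side of \eqref{gammadef} equals
$-2\langle u^n,\bar f\rangle/\Dt$. Also $\Dt\bar f=(R(\Dt D)-I)u^n$ and
$|R_\gamma(iy)|^2=1+\gamma\omega(\gamma-g)$. Hence
\begin{align}\label{modes}
 \gamma_n=\frac{\sum g\,\omega\,\pi_n}{\sum\omega\,\pi_n},\qquad
 \pi_{n+1}=\big(1+\gamma_n\omega(\gamma_n-g)\big)\pi_n .
\end{align}
The denominator is positive, because the energy outside $\ker D$ is conserved.
So $\gamma_n$ is a weighted mean of values of $g$, which gives its bounds.

\emph{Part 1.} The even polynomial $1-|R(iy)|^2$ is comparable to $y^{2m}$ on
$[-\kappa,\kappa]$, for some integer $m$ with $2m\ge p+1$. Thus
$g-1\asymp y^{2m-2}$ and $\gamma_n\ge1$. The function
$\psi(x)=(x-1)^{(p+1)/(m-1)}$ is increasing for $x\ge1$, and
$\psi(g(y))\asymp y^{2p+2}$. By \eqref{modes},
$\sum(\gamma_n-g)\omega\pi_n=0$. As in Chebyshev's sum inequality, it follows
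that
\[
 \sum\psi(g)(\pi_{n+1}-\pi_n)
 =\gamma_n\sum\big(\psi(g)-\psi(\gamma_n)\big)(\gamma_n-g)\,\omega\,\pi_n\le0 .
\]
Consequently $\|D^{p+1}u^n\|\le C\|D^{p+1}u_0\|$ for all $n$.

Write $M_j=\sum|y|^j\pi_n$. Then $\gamma_n-1\le CM_{p+1}/M_2$. Also
\[
 |R_\gamma(iy)-e^{i\gamma y}|
 \le\gamma|R(iy)-e^{iy}|+|1-\gamma+\gamma e^{iy}-e^{i\gamma y}|
 \le C\big(|y|^{p+1}+(\gamma-1)y^2\big).
\]
The local error from $u^n$ is therefore at most
$C(M_{2p+2}^{1/2}+M_{p+1}M_4^{1/2}/M_2)$. H\"older's inequality gives
\[
 M_{p+1}\le M_2^{\frac{p+1}{2p}}M_{2p+2}^{\frac{p-1}{2p}},\qquad
 M_4\le M_2^{\frac{p-1}{p}}M_{2p+2}^{\frac1p}.
\]
So the local error is at most $CM_{2p+2}^{1/2}\le C\Dt^{p+1}\|D^{p+1}u_0\|$.
Since the exact flow is unitary and $n\Dt\le t_n$, summation proves Part 1.

\emph{Part 3.} Suppose that $g_*<1$ and $\gamma_k\ge0$ for $k<n$. The numbers
$x_k=\omega(y_*)\gamma_k(\gamma_k-g_*)$ lie in $[0,C]$. By \eqref{modes} and
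conservation of energy, $\sum_{k<n}\log(1+x_k)\le\Lambda$. Since
$1-g_*\le Cy_*^2\le C\omega(y_*)$, we obtain
\begin{align}\label{locking}
 0\le\sum_{k<n}\gamma_k(\gamma_k-g_*)\le\frac{C\Lambda}{1-g_*}.
\end{align}
If $g_*<0$, this sum is at least $|g_*|t_n/\Dt$, which proves Part 3.

\emph{Part 2.} Let $e^k=u^k-u(t_k)$ and
$\phi_\gamma(z)=e^{-\gamma z}R_\gamma(z)-1$. For $0\le\gamma\le C$ and
$|z|\le\kappa$,
\[
 \phi_\gamma(z)=\tfrac12\gamma(1-\gamma)z^2+\bigoh(\gamma|z|^3).
\]
Both $u^n$ and $u(t_n)$ have norm $\|u_0\|$. Telescoping therefore gives
\[
 \|e^n\|^2=2\|u_0\|^2-2\langle u^n,u(t_n)\rangle
 =-2\sum_{k<n}\big\langle u^k,\phi_{\gamma_k}(\Dt D)^*u(t_k)\big\rangle .
\]
Each term is at most $C\gamma_k\Dt^2\|u_0\|\|D^2u_0\|$ in modulus, which proves
the first bound. Under the additional assumptions, that bound gives
\[
 \langle u^k,D^2u(t_k)\rangle=-\|Du_0\|^2+\langle e^k,D^2u(t_k)\rangle
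 =-\|Du_0\|^2+\bigoh(\Dt^{1/2}).
\]
Hence
\[
 \|e^n\|^2=\Dt^2\|Du_0\|^2\sum_{k<n}\gamma_k(1-\gamma_k)+\bigoh(\Dt^{3/2}).
\]
The last sum equals $(1-g_*)t_n/\Dt-\sum_{k<n}\gamma_k(\gamma_k-g_*)$, and
\eqref{locking} completes the proof.
\end{proof}

\begin{remark}
Part 1 needs no lower bound on $\|Du_0\|$ and holds for all time. If $|R(iy)|\le1$
on $[-\kappa,\kappa]$ with equality at some $y\neq0$, order $p$ on bounded time
intervals follows from Corollary~\ref{cor:linear}.
\end{remark}

\begin{remark}
Inequality \eqref{locking} explains the loss of order. The parameter $\gamma_n$
settles, on average, at $g_*$, the largest value for which no mode grows. The
resolved modes then lose energy at a rate proportional to $\Dt$. This energy
reappears as an oscillation of size $\sqrt{t\Dt}$.
\end{remark}

\section{Examples}

\subsection{Linear advection}
Discretize $U_t=U_x$ on a periodic interval of length $2\pi$ by the Fourier
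modes $|\xi|\le N$, and let $\Dt=\kappa/N$. Take the $C^\infty$ initial function
with coefficients $\hat U_0(\xi)=e^{-\sqrt{|\xi|}}$. Then
$\Lambda=\bigoh(\Dt^{-1/2})$, and the spatial error is smaller than any power of
$\Dt$. Moreover, $g_*$ tends to $g_{\min}=\min_{|y|\le\kappa}g(y)$. If
$0<g_{\min}<1$, Theorem~\ref{thm:skew} gives
\[
 \|u^n-U(\cdot,t_n)\|^2=(1-g_{\min})\,t_n\Dt\,\|U_0'\|^2+o(\Dt)
\]
uniformly for $t_n\le T$. The order is thus exactly $1/2$, whatever $p$ is, and
Theorem~\ref{thm:half} is sharp. If $g_{\min}<0$, the method cannot pass a time
of size $\bigoh(\sqrt{\Dt})$ without stepping backward.
Table~\ref{tbl} lists the thresholds for the standard methods.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccc}
\toprule
Method & $g(y)$ & Order $p$ & Order $1/2$ & Breakdown\\ \midrule
RK(2,2) & $(1+y^2/4)^{-1}$ & never & $\kappa>0$ & never\\
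RK(3,3) & $(1-y^2/12+y^4/36)^{-1}$ & $\kappa\le\sqrt3$ & $\kappa>\sqrt3$ & never\\
RK(4,4) & $\dfrac{1-y^2/12}{1-y^2/12-y^4/72+y^6/576}$ & $\kappa\le2\sqrt2$
  & $2\sqrt2<\kappa<2\sqrt3$ & $\kappa>2\sqrt3$\\ \bottomrule
\end{tabular}
\caption{Uniform order of the relaxed $p$-stage methods of order $p$ for
skew-Hermitian problems with $\Dt\|D\|\le\kappa$.\label{tbl}}
\end{table}

\begin{remark}
The experiments in \cite{ketcheson} use RK(4,4) with 128 grid points and
$\Dt=2\sqrt2\,\mu/64$. They show strong oscillations at $\mu=1.016$ and stalling
for $\mu\gtrsim1.25$. If the Nyquist mode is discarded, as is customary, the
largest wavenumber is 63. The thresholds of Table~\ref{tbl} then become
$\mu=64/63\approx1.0159$ and $\mu=(64/63)\sqrt{3/2}\approx1.244$, in agreement
with both observations.
\end{remark}

\subsection{Nonlinear conservation laws}
Consider the system $U_t+\dv G(U)=0$ on the torus $\R^d/\mathbb Z^d$, with
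smooth fluxes $G=(G_1,\dots,G_d)$. Let $S$ be a smooth entropy, so that $S''>0$
and each $S''G_\alpha'$ is symmetric. Let $U$ be a $C^\infty$ solution on
$[0,T']$, with $T'>T$, that is not stationary. On the grid of width $\Dx=1/N$ we
use a difference scheme
\begin{align}\label{scheme}
 f(V)(x)=\frac1{\Dx}\,\mathcal F\big((V(x+k\Dx))_{k\in\mathcal K}\big),
\end{align}
where $\mathcal K\subset\mathbb Z^d$ is finite and $\mathcal F$ is smooth. We
assume that the scheme has order $q\ge1$, meaning that
$f(V)=-\dv G(V)+\bigoh(\Dx^q)$ for smooth $V$. In particular
$\mathcal F(V,\dots,V)=0$. We relax with respect to the total entropy
$\eta(V)=\Dx^d\sum_iS(V(x_i))$ and start from the grid values of $U(\cdot,0)$.
The symbol of the linearized scheme is
\[
 \hat J(V,\xi)=\sum_k\partial_k\mathcal F(V,\dots,V)\,e^{ik\cdot\xi}.
\]

\begin{theorem}\label{thm:pde}
Let $\Dt=\lambda\Dx$ with $\lambda$ fixed. Suppose that, for every
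$\xi\in\R^d$ and every value $V$ of $U$,
\begin{align}\label{vonneumann}
 \big\|S''(V)^{1/2}R\big(\lambda\hat J(V,\xi)\big)S''(V)^{-1/2}\big\|_2\le1 .
\end{align}
Then for small $\Dx$ and all $n\le T/\Dt$, a root $\gamma_n=1+\bigoh(\Dt)$
exists, and
\[
 \max_i|u_i^n-U(x_i,t_n)|\le C(\Dt^p+\Dx^q).
\]
\end{theorem}

\begin{proof}
Formula \eqref{scheme} makes sense for functions on the whole torus, and $\eta$
depends only on grid values. We may therefore run the method in the Sobolev
space $X=H^m$, for an integer $m>1+d/2$, and restrict to the grid afterward. Let
$\|\cdot\|_0$ be the maximum norm. After multiplying by cutoffs, we may assume
that $\mathcal F$ and $S$ are smooth everywhere. This changes nothing in
$\Omega$ if $\rho$ and $\Dx$ are small. Let $\shift_k$ denote translation by
$k\Dx$.

\emph{Verification of (H1).} Since $\mathcal F(V,\dots,V)=0$, we can write
\[
 f(V)=\sum_k\mathcal M_k\big((\shift_jV)_j\big)\frac{\shift_kV-V}{\Dx}
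\]
with smooth matrices $\mathcal M_k$. For integers $j>d/2$, the space $H^j$ is an
algebra on which composition with a smooth function is a smooth map. Hence
$f:H^{j+1}\to H^j$ and $\Dx f:H^j\to H^j$ have derivatives of all orders that
are bounded on bounded sets, uniformly in $\Dx$. Since $H^{m-1}\subset
L^\infty$, (H1) holds with $L=C/\Dx$ and $\ell=C$.

\emph{Verification of (H2).} If $q\ge2$, take $u=U$ and $\varepsilon=\Dx^q$. If
$q=1$, write $f(U)=-\dv G(U)+\Dx\,Q+\bigoh(\Dx^2)$. Following \cite{strang},
take $u=U+\Dx\,U_1$ and $\varepsilon=\Dx^2$, where
\[
 \partial_tU_1+\dv(G'(U)U_1)=Q,\qquad U_1(\cdot,0)=0 .
\]
This linear system is symmetrizable hyperbolic, so $U_1$ is smooth. In both
cases $u'-f(u)$ and its time derivatives are $\bigoh(\varepsilon)$ in every
$H^j$.

Regard the RK step from $u(t)$ as a function of the step size
$\tau\in[0,\Dt]$. It involves finitely many applications of $f$ to smooth data.
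So its stages, its stage derivatives and its result have $\tau$-derivatives that
are bounded in $H^m$ uniformly in $\Dx$. This gives the bound on $F_j$.

By the order conditions, for $1\le j\le p$ the $j$th $\tau$-derivative of the
result at $\tau=0$ is $f^{[j]}(u(t))$, where $f^{[1]}=f$ and
$f^{[j+1]}=(f^{[j]})'f$. Differentiating $u'=f(u)+\bigoh(\varepsilon)$ shows
that $u^{(j)}=f^{[j]}(u)+\bigoh(\varepsilon)$. Taylor's theorem now gives the
local error bound. Likewise, $\tau^2r_0(1)$ has uniformly bounded
$\tau$-derivatives, and by \eqref{classical} those of order at most $p$ vanish
at $\tau=0$. This gives the bound on $r_0(1)$.

\emph{Verification of (H3).} Translations commute with smooth coefficients up to
$\bigoh(\Dx)$. Therefore, as operators on $H^m$,
\[
 R(\Dt J(t))=B+\bigoh(\Dt),\qquad B=\sum_kB_k(x,t)\shift_k,\qquad
 \sum_kB_ke^{ik\cdot\xi}=R\big(\lambda\hat J(U(x,t),\xi)\big).
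\]
We use the theorem of Lax \& Nirenberg \cite{laxnirenberg}. It states that a
difference operator with a finite stencil, whose symbol has norm at most one for
all $x$ and $\xi$, has $L^2$ norm at most $1+C\Dx$. The constant depends only on
the stencil and on bounds for the coefficients and their derivatives. (The
periodic version follows from that on $\R^d$ by multiplying with a wide cutoff.)
With $P(t)=S''(U(\cdot,t))^{1/2}$, condition \eqref{vonneumann} thus gives
\[
 \|PBv\|_{L^2}\le(1+C\Dt)\|Pv\|_{L^2}.
\]
Since $\hat J(V,0)=0$, we have $\sum_kB_k=I$. Hence
$\sum_k(\partial^\mu B_k)\shift_k=\sum_k(\partial^\mu B_k)(\shift_k-I)$ for
$\mu\ne0$. By Leibniz's rule, $\|[\partial^\beta,B]v\|_{L^2}\le C\Dx\|v\|_{H^m}$
for $|\beta|\le m$. The norms
\[
 |v|_t^2=\sum_{|\beta|\le m}\|P(t)\partial^\beta v\|_{L^2}^2
\]
are uniformly equivalent to the $H^m$ norm and Lipschitz in $t$. We conclude
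that $|R(\Dt J(t))v|_{t+\Dt}\le(1+C\Dt)|v|_t$, which implies (H3).

\emph{Verification of (H4).} The forms $\eta''$ and $\eta'''$ are bounded in the
maximum norm, and
\[
 \eta''(u)(u',u')=\int U_t^TS''(U)U_t\,dx+\bigoh(\Dx).
\]
The function $U_t$ solves the linearized system, whose solutions are unique in
both time directions. So the integral could vanish at some time only if $U$ were
stationary. It therefore has a positive minimum on $[0,T']$.

Finally, $\ell L\mathcal E=\bigoh(\Dx)$, and Theorem~\ref{thm:stable} applies.
\end{proof}

For scalar equations, \eqref{vonneumann} is the von Neumann condition. The same
is true for the entropy-conservative schemes of \cite{tadmor2003,lefloch} built
from smooth symmetric two-point fluxes. Their symbol is
$-i\sum_\alpha\zeta(\xi_\alpha)G_\alpha'(V)$ with $\zeta$ real, and this is
skew-Hermitian in the inner product given by $S''(V)$.

As an example, take the second-order scheme in one dimension, where
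$\zeta=\sin\xi$, together with RK(4,4). The relaxed scheme conserves entropy
exactly, and it converges whenever $\lambda$ times the largest wave speed is at
most $2\sqrt2$. This covers the Euler equations away from vacuum.
Theorem~\ref{thm:pde} also applies to both Burgers discretizations in
\cite{ketcheson}, before the shock forms.

\begin{remark}
Convergence of entropy-conservative spatial discretizations to smooth solutions
has recently been studied in \cite{worku,ranocha2026}. The contribution of
Theorem~\ref{thm:pde} is the treatment of the explicit, relaxed time step.
\end{remark}

\section{Conclusions}
Under a CFL condition, the accuracy of a relaxation method is governed by the
linear stability of the method it modifies. A stable method keeps its order
uniformly in the mesh, with no additional restriction on the CFL number. An
unstable method can be made convergent by relaxation, but instability on the
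imaginary axis limits its order to $1/2$. Exact conservation of energy is
therefore no evidence that a step size is acceptable.

Some cases remain open. Theorem~\ref{thm:stable} needs (H4), so it does not
cover steady states; we have obtained order $p$ without (H4) only for
skew-Hermitian problems. We do not know whether the condition on the weights in
Theorem~\ref{thm:half} is necessary. When all unstable eigenvalues lie off the
imaginary axis, Theorem~\ref{thm:half} (where it applies) and
Corollary~\ref{cor:linear} place the uniform order between $1/2$ and $1$, but we
have not determined it.

\end{document}
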